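# THE GAUSSIAN KINEMATIC FORMULA BY A CHANGE OF VARIABLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of Taylor's Gaussian kinematic formula. The formula gives the mean Euler characteristic of $y^{-1}D$, where $y$ is a vector of i.i.d. unit-variance Gaussian fields on a compact manifold, with or without boundary, and $D$ is a possibly unbounded $C^2$ domain.

After one coordinate is added, the normal of $D$ extends to a unit vector field $\nu$ on the whole domain. The map $x\mapsto x+r\nu(x)$ carries the domain onto its tube of radius $r$, and the zeros of the pullback of $\nu$ count the Euler characteristic. The Kac–Rice integrand for these zeros is, up to a curvature factor, the Gaussian Jacobian of that map with the Riemannian metric substituted for $r$.

Beyond smoothness, the only condition needed on $D$ is a positive critical radius.

**1. Introduction.** Let $y=(y_1,\dots,y_k)$ be a vector of i.i.d. smooth, centered, unit-variance Gaussian fields on a compact $n$-manifold $M$, and let $D\subset\mathbb R^k$ be a closed $C^2$ domain. This paper concerns the mean Euler characteristic of
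$$A=M\cap y^{-1}D.$$
When $D=F^{-1}[u,+\infty)$, this mean is the usual approximation to the probability that $F\circ y$ reaches the level $u$ [1].

Write $T(D,r)$ for the set of points within distance $r$ of $D$. The critical radius $r_c(D)$ is the supremum of those $r$ for which each point of $T(D,r)$ has a unique nearest point in $D$. With $\gamma_k$ the standard Gaussian measure on $\mathbb R^k$, the Gaussian Minkowski functionals are defined by the expansion, for small $r\ge0$,
$$\gamma_k(T(D,r))=\sum_{j\ge0}\mathcal M_j^\gamma(D)\frac{r^j}{j!}.\tag{1.1}$$
Taylor's Gaussian kinematic formula ([15], Theorem 4.1) is the identity
$$\mathbb E[\chi(A)]=\sum_{j=0}^n(2\pi)^{-j/2}\mathcal L_j(M)\,\mathcal M_j^\gamma(D),\tag{1.2}$$
where the $\mathcal L_j(M)$ are the Lipschitz–Killing curvatures of the metric $g=\mathbb E[dy_1\otimes dy_1]$. The case of a half-line is due to Taylor and Adler [16].

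We know of two earlier routes to (1.2). The first, taken in [15] and adapted in [14], reduces the problem to isotropic fields and obtains their Euler characteristic densities by a limiting argument. These are then matched with a separately computed expansion of (1.1). The second, due to Taylor and Adler ([17] and [1], Chapter 15), lets the dimension tend to infinity in the kinematic formula for spheres. This handles the canonical process on a sphere, and further work is needed to reach general fields. Fu [6] has carried out the step for the canonical process by means of valuations. The second route also covers stratified sets and the higher curvatures of $A$, which are not part of the theorem of [15] and are not considered here.

Our proof needs no model field, no limit in the dimension and no matching of coefficients. Let $y_0$ be one more independent copy of $y_1$, and set
$$\hat y=(y_0,y),\qquad \hat D=\mathbb R\times D,$$
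so that $A=\hat y^{-1}\hat D$. The outward normal of $D$ need not extend to a unit vector field on $D$, as a ball shows. The normal of $\hat D$ always has such an extension $\nu$, since it can be turned into the new direction.

The field $\nu$ computes both sides of (1.2). First, the map $x\mapsto x+r\nu(x)$ takes $\hat D$ onto its tube. Hence (1.1) is the Gaussian integral over $\hat D$ of
$$J(x,r)=e^{-r\langle x,\nu(x)\rangle-r^2/2}\det(\mathrm{Id}+r\,d\nu(x)).\tag{1.3}$$
Second, $\chi(A)$ is a signed count of zeros of the one-form $\alpha=\langle\nu(\hat y),d\hat y\rangle$. The two are linked by an identity in the algebra of double forms,
$$\mathbb E[e^{\nabla\alpha}\mid \hat y=x,\ \alpha]=e^{-R}J(x,g),\tag{1.4}$$
where $R$ is the curvature of $g$. Because $|\nu|=1$, its proof takes a few lines. Integrating it gives (1.2).

The field $\nu$ and the identity (1.4) are, as far as we know, new in this context. The other ingredients are borrowed. Double forms and Lemma 2.1 come from [16], and the averaging of minors in Lemma 2.2 is a simpler relative of Corollary 2.3 of [15]. The Gaussian Jacobian of a normal shift is used by Taylor and Vadlamani [18] to define the $\mathcal M_j^\gamma$ on Wiener space, and the map $x+r\nu(x)$ is the device in Milnor's proof of the hairy ball theorem [11]. Writing determinants as exponentials follows Mathai and Quillen [9]. Indices of pulled-back vector fields are studied in [7], and Gaussian averages of signed zeros in [13]. Lemmas 2.3 and 2.4 are versions of the Kac–Rice formula and of Morse's index formula [12]; we prove them in the form we need.

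Section 2 proves (1.4) and counts the zeros of $\alpha$. Section 3 constructs $\nu$. Section 4 states and proves the theorem, and Section 5 gives an example.

**2. The Euler characteristic as a count of zeros.** Throughout, $M$ is a compact $C^3$ manifold of dimension $n$, with possibly empty boundary. The fields $y_0,\dots,y_k$ are i.i.d., centered and Gaussian, with unit variance and $C^2$ paths, on a complete probability space. We assume that $g=\mathbb E[dy_1\otimes dy_1]$ is a $C^2$ Riemannian metric, and write $\nabla$ for its Levi-Civita connection. The $C^2$ norm of $y_1$ has finite moments of all orders [5], so we may differentiate under expectations.

Let $\eta$ be the outward unit normal of $D$. A *unit extension* is a $C^1$ map $\nu=(\nu_0,\dots,\nu_k):\hat D\to\mathbb R^{k+1}$, not depending on $x_0$, such that
$$|\nu|=1,\qquad \nu=(0,\eta)\ \text{ on }\partial\hat D,\qquad \nu_0>0\ \text{ in the interior of }\hat D.$$
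In this section $\nu$ is any unit extension, $J$ is given by (1.3), and
$$\alpha=\sum_{a=0}^k\nu_a(\hat y)\,dy_a ,$$
a $C^1$ one-form on $A$.

2.1. *Double forms and the basic identity.* For a Euclidean space $V$ of dimension $m$, give $\bigoplus_j\Lambda^jV^*\otimes\Lambda^jV^*$ the product
$$(a\otimes b)(c\otimes d)=(a\wedge c)\otimes(b\wedge d).$$
This algebra is commutative. Its elements of positive degree are nilpotent, so they can be substituted into any power series. Let $[\omega]$ be the part of $\omega$ of degree $m$, evaluated on two copies of one orthonormal basis. For a bilinear form $B$, and for $\omega$ of degree $m-j$,
$$[e^B]=\det B,\qquad [\omega\,g^j/j!]=\operatorname{Tr}\omega,$$
where $g$ is the inner product. We write $[\,\cdot\,]_M$ when $V=T_pM$, and $[\,\cdot\,]_{\partial M}$ when forms are first restricted to $V=T_p\partial M$.

The curvature is the double form $R((X,Y),(U,V))=g(R(X,Y)U,V)$, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. On $\partial M$, let $N$ be the inward unit normal and $S(X,Y)=g(\nabla_XY,N)$. Let $Z$ be standard normal and put
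$$c_l=\mathbb E[\mathbb 1_{\{Z>0\}}Z^l]=2^{l/2-1}\pi^{-1/2}\,\Gamma((l+1)/2).$$
The usual definition of the Lipschitz–Killing curvatures (cf. [17], (2.2)) reads
$$\mathcal L_j(M)=(2\pi)^{-\frac{n-j}2}\sum_{2i=n-j}\int_M\frac{\operatorname{Tr}(-R)^i}{i!}+(2\pi)^{-\frac{n-1-j}2}\sum_{2i+l=n-1-j}c_l\int_{\partial M}\frac{\operatorname{Tr}((-R)^iS^l)}{i!\,l!}.$$
Equivalently,
$$(2\pi)^{-j/2}\mathcal L_j(M)=\mathcal K(g^j/j!),\tag{2.1}$$
where $\mathcal K$ is the linear functional
$$\mathcal K(\omega)=(2\pi)^{-\frac n2}\int_M[e^{-R}\omega]_M+(2\pi)^{-\frac{n-1}2}\int_{\partial M}\big[e^{-R}\omega\;\mathbb E(\mathbb 1_{\{Z>0\}}e^{ZS})\big]_{\partial M}.$$

LEMMA 2.1. *Let $W_a=\nabla^2y_a+y_ag$. At each point of $M$, the variables $y_a$, $dy_a$ and $W_a$ are independent, $dy_a$ is a standard Gaussian covector, and*
$$\mathbb E[e^{W_a}]=e^{-R-g^2/2}.$$

PROOF. Write $f=y_a$, $H=\nabla^2f$ and $W=W_a$. The law of $df$ is given by the definition of $g$. Differentiating $\mathbb E[f^2]=1$ twice gives $\mathbb E[f\,df]=0$ and $\mathbb E[fH]=-g$. The tensor $\mathbb E[H(X,U)\,df(V)]$ is symmetric in $X,U$, and it is antisymmetric in $U,V$ because $\nabla g=0$. It therefore vanishes. Thus $f$, $df$ and $W$ are uncorrelated, hence independent.

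It also follows that $\mathbb E[Uf\;d(Vf)]=g(\nabla_{\cdot}V,U)$ for $C^2$ vector fields $U,V$. Take exterior derivatives, using $d(u\,dv)=du\wedge dv$. This rule holds weakly for $C^1$ functions, which suffices since both resulting sides are continuous. At a point where $\nabla U=\nabla V=0$ we obtain
$$\mathbb E[H(X,U)H(Y,V)-H(Y,U)H(X,V)]=g(R(X,Y)V,U).$$
This is the Gauss equation $\mathbb E[H^2]=-2R$. Since $H=W-fg$, we get $\mathbb E[W^2]=-2R-g^2$. Finally, $\mathbb E[e^W]=e^{\mathbb E[W^2]/2}$, because $W$ is a centered Gaussian element of a commutative algebra. $\square$

Given $\hat y(p)=x$, the covector $\alpha_p$ is a linear function of $d\hat y_p$. It is standard Gaussian because $|\nu(x)|=1$. We condition on it, or on some of its components, by Gaussian regression, so conditional expectations are defined for every value.

LEMMA 2.2. *At each point of $M$, for every $x\in\hat D$ and every value of $\alpha$,*
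$$\mathbb E[e^{\nabla\alpha}\mid\hat y=x,\ \alpha]=e^{-R}J(x,g).$$

PROOF. Given $\hat y=x$, the chain rule yields
$$\nabla\alpha=-\langle x,\nu\rangle g+\sum_a\nu_aW_a+Q,\qquad Q=\sum_{a,b}\partial_b\nu_a\;dy_b\otimes dy_a.\tag{2.2}$$
Since $|\nu|=1$, the middle term has the law of $W_1$, and it is independent of $(\alpha,Q)$. By Lemma 2.1, the first two terms contribute the factor $e^{-R}e^{-\langle x,\nu\rangle g-g^2/2}$. It remains to show that $\mathbb E[e^Q\mid\alpha]=\det(\mathrm{Id}+g\,d\nu)$.

For $I\subset\{0,\dots,k\}$, let $dy_I$ be the wedge product of the $dy_a$, $a\in I$, in increasing order. Then
$$e^Q=\sum_{|I|=|I'|}\det(\partial_b\nu_a)_{a\in I,\,b\in I'}\;dy_{I'}\otimes dy_I.\tag{2.3}$$
An orthogonal change of coordinates in $\mathbb R^{k+1}$ conjugates $d\nu$ and preserves $\alpha$, $Q$ and the law of $d\hat y$. We may therefore suppose that $\nu(x)=(1,0,\dots,0)$. Then $\alpha=dy_0$, and $|\nu|\equiv1$ forces $\partial_b\nu_0(x)=0$ for all $b$. So only terms with $0\notin I$ occur in (2.3).

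If $I'\ne I$, take $a\in I\setminus I'$. The term is linear in $dy_a$, and $a\neq0$, so its conditional mean is zero. If $I'=I$, then $dy_I\otimes dy_I=\prod_{a\in I}dy_a\otimes dy_a$ has conditional mean $g^{|I|}$. Hence
$$\mathbb E[e^Q\mid\alpha]=\sum_I g^{|I|}\det(\partial_b\nu_a)_{a,b\in I}=\det(\mathrm{Id}+g\,d\nu).\qquad\square$$

2.2. *The zeros of $\alpha$.* Let $L$ be either the interior $M^\circ$ or $\partial M$, and let $m=\dim L$. Write $\alpha_L$ for the restriction of $\alpha$ to $TL$, and $\Delta_L=\det\nabla^L\alpha_L$, where $\nabla^L$ is the Levi-Civita connection of $L$. On $T\partial M$ we have $\nabla^{\partial M}\alpha_{\partial M}=\nabla\alpha+\alpha(N)S$, so
$$\Delta_{M^\circ}=[e^{\nabla\alpha}]_M,\qquad \Delta_{\partial M}=[e^{\nabla\alpha}e^{\alpha(N)S}]_{\partial M}.\tag{2.4}$$

LEMMA 2.3 (Kac–Rice formula). *Let $G_p\ge0$ be a Borel function of the jet $(p,\hat y_p,d\hat y_p,\nabla^2\hat y_p)$ that vanishes unless $y(p)\in D^\circ$. Then*
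$$\mathbb E\sum_{p\in L:\ \alpha_L(p)=0}G_p=(2\pi)^{-m/2}\int_L\int_{\hat D}\mathbb E\big[G_p|\Delta_L|\ \big|\ \hat y_p=x,\ \alpha_L(p)=0\big]\,d\gamma_{k+1}(x)\,d\mathrm{Vol}_L(p).$$

PROOF. The case $m=0$ is trivial. Otherwise, by countable additivity, it suffices to work near a point $p_0\in L$. Let $\zeta\in\mathbb R^m$ be the gradient of $y_0|_L$ at $p_0$ in an orthonormal basis; it has the standard Gaussian density $\varphi_m$. Regression gives
$$y_0=\langle\zeta,\psi\rangle+h,\qquad \psi=\mathbb E[\zeta y_0],$$
with $h$ independent of $\zeta$. The deterministic $C^2$ map $\psi|_L$ has derivative $\mathrm{Id}$ at $p_0$, so we can use it as a chart. In this chart, on the open set $\{y\in D^\circ\}$,
$$\alpha_L=\nu_0\,(\zeta+\xi),\qquad \xi=dh+\sum_{a\ge1}(\nu_a/\nu_0)\,dy_a.$$
Since $\nu$ does not depend on $x_0$, the $C^1$ fields $\nu_0(\hat y)$ and $\xi$ are determined by $(h,y)$, which is independent of $\zeta$.

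The area formula ([4], 3.2.5) says that $\int\sum_{p:\,\xi(p)=z}u(p)\,dz=\int u\,|\det d\xi|\,dp$ for a $C^1$ map $\xi$ between open sets of $\mathbb R^m$ and Borel $u\ge0$. Using it to integrate out $\zeta$, we find
$$\mathbb E\sum_{\alpha_L(p)=0}G_p=\int\mathbb E\big[\varphi_m(\xi_p)\,|\det d\xi_p|\;G_p|_{\zeta=-\xi_p}\big]\,dp.\tag{2.5}$$

To identify the integrand, fix $p$. Let $F$ be a continuous function of the jet at $p$, with compact support in $\{y(p)\in D^\circ\}$. The measure $B\mapsto\mathbb E[F\,\mathbb 1_{\{\alpha_L\in B\}}]$ on $\mathbb R^m$ has a continuous density, which can be computed either by integrating over $\zeta$ first or by conditioning on $\hat y_p$. Equating the two values at $0$ gives
$$\mathbb E\big[\nu_0^{-m}\varphi_m(\xi)\,F|_{\zeta=-\xi}\big]=\frac{(2\pi)^{-m/2}}{\sqrt{\det g_{ij}}}\int_{\hat D}\mathbb E[F\mid\hat y=x,\ \alpha_L=0]\,d\gamma_{k+1}(x).$$
Both sides are Radon measures applied to $F$, so the identity extends to Borel $F\ge0$ on $\{y(p)\in D^\circ\}$. Take $F=G|\Delta_L|\det g_{ij}$, which equals $G\,\nu_0^m|\det d\xi|$ at a zero of $\alpha_L$, and substitute in (2.5). $\square$

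We use the Poincaré–Hopf theorem in the following form. Let $\beta$ be a $C^1$ one-form with nondegenerate zeros on a compact $C^2$ manifold $P$. Suppose that along $\partial P$ it vanishes on $T\partial P$ and is positive on outward vectors. Then $\chi(P)$ is the sum over the zeros of the indices $\operatorname{sgn}\det(\partial_i\beta_j)$. (This is [10], Section 6, applied to a smooth approximation of the dual vector field.)

LEMMA 2.4 (Morse's formula). *Almost surely, the zeros of $\alpha_{M^\circ}$ and $\alpha_{\partial M}$ are finite in number and lie in $y^{-1}D^\circ$, and*
$$\chi(A)=\sum_{\alpha_{M^\circ}=0}\operatorname{sgn}\Delta_{M^\circ}+\sum_{\alpha_{\partial M}=0}\mathbb 1_{\{\alpha(N)>0\}}\operatorname{sgn}\Delta_{\partial M}.\tag{2.6}$$

PROOF. We first rule out zeros on $y^{-1}\partial D$, by Bulinskaya's argument (cf. [2]). In a local orthonormal frame of $L$, the map $p\mapsto(y,dy|_{TL})$ is $C^1$, and each of its values is standard Gaussian in $\mathbb R^k\times\mathbb R^{k\times m}$. A zero of $\alpha_L$ on $y^{-1}\partial D$ is mapped into
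$$\Sigma=\{(q,B):q\in\partial D,\ \eta(q)^{\mathsf T}B=0\},$$
a $C^1$ submanifold of codimension $m+1$. Fix a coordinate cube, a compact $\Sigma'\subset\Sigma$ and an integer $\ell$. If the map is $\ell$-Lipschitz on the cube and meets $\Sigma'$ there, then one of the $O(\varepsilon^{-m})$ points of an $\varepsilon$-net is mapped within $\ell\varepsilon$ of $\Sigma'$. This has probability $O(\varepsilon^{-m}\varepsilon^{m+1})\to0$. Countably many such choices cover all cases.

So, almost surely, $y$ and $y|_{\partial M}$ are transverse to $\partial D$, and $A$ is a compact manifold with corners. Apply Lemma 2.3 to the indicator of $\{\Delta_L=0\}$ and, on $\partial M$, to that of $\{\alpha(N)=0\}$. In both cases the right side vanishes. Hence, almost surely, all zeros are nondegenerate and $\alpha(N)\ne0$ at the zeros of $\alpha_{\partial M}$.

On $y^{-1}\partial D$ we have $\alpha=\langle\eta(y),dy\rangle$, which is the boundary behavior required by Poincaré–Hopf. If $\partial M$ is empty, this proves (2.6).

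Otherwise we double $M$, a standard device (cf. [8]). Choose a $C^3$ function $\tau\ge0$ that vanishes exactly on $\partial M$, with $d\tau\neq0$ there. Consider the closed manifold
$$\widetilde M=\{(p,s)\in M\times\mathbb R:s^2=\tau(p)\},\qquad\sigma(p,s)=p.$$
In boundary coordinates $(u,\tau)$, write $\alpha=\sum_{i<n}\alpha_i\,du_i+\alpha_n\,d\tau$. Then
$$\sigma^*\alpha=\sum_{i<n}\alpha_i(u,s^2)\,du_i+2s\,\alpha_n(u,s^2)\,ds.$$
Thus $\sigma^*\alpha$ has two zeros over each zero of $\alpha_{M^\circ}$, with the same index. It has one zero over each zero of $\alpha_{\partial M}$, with the index multiplied by $\operatorname{sgn}\alpha_n=\operatorname{sgn}\alpha(N)$. These are all its zeros, and they are nondegenerate, hence finite in number.

Let $i_0$ be the index sum of $\alpha_{M^\circ}$, and $i_\pm$ that of $\alpha_{\partial M}$ on $\{\pm\alpha(N)>0\}$. The manifold $\sigma^{-1}A$ consists of two copies of $A$ glued along $A\cap\partial M$. Poincaré–Hopf on $\sigma^{-1}A$ and on $A\cap\partial M$ gives
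$$2\chi(A)-\chi(A\cap\partial M)=2i_0+i_+-i_-,\qquad\chi(A\cap\partial M)=i_++i_-.$$
Adding, $\chi(A)=i_0+i_+$. $\square$

**3. The Gaussian volume of a tube as a change of variables.** We now choose $\nu$. Let $\mu(x)$ be the sum of the absolute values of all minors of $d\nu(x)$, including the empty minor $1$.

LEMMA 3.1. *If $r_c(D)>0$, there is a unit extension $\nu$ such that:*

(i) *for $0\le r<r_c(D)$, the map $x\mapsto x+r\nu(x)$ is an orientation-preserving diffeomorphism of $\hat D$ onto $\mathbb R\times T(D,r)$;*

(ii) *$\int_{\hat D}\mu(x)e^{c|x|}\,d\gamma_{k+1}(x)<\infty$ for every $c>0$.*

PROOF. Use normal coordinates $q+t\eta(q)$, $q\in\partial D$. The volume element is $\prod_i(1+t\kappa_i)\,dq\,dt$, where the $\kappa_i(q)$ are the eigenvalues of $d\eta$. For $0<t<r_c(D)$, the unique point of $D$ nearest to $q+t\eta(q)$ is $q$ ([3], Theorem 4.8(12)). Hence $\kappa_i\ge-1/r_c(D)$, and $\partial D\times(0,r]$ parametrizes $T(D,r)\setminus D$ for $r<r_c(D)$.

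Inside $D$, the coordinates are valid on a neighborhood of $\partial D$ whose width may shrink at infinity. Choose a $C^1$ function $w:\partial D\to(0,1]$, with $|dw|\le1$ and $w|\kappa_i|\le1/2$, such that the closed collar $\{-w(q)\le t\le0\}$ lies in this neighborhood. A locally finite sum of bump functions with small enough coefficients will do. Define
$$\nu=(\cos\theta,\ \sin\theta\;\eta(q)),\qquad\theta=\frac\pi2\Big(1+\frac t{w(q)}\Big)^2,$$
on the collar, and $\nu=(1,0,\dots,0)$ elsewhere. This is a unit extension.

Off the collar, the map in (i) translates $x_0$. On the collar it is
$$(q,t,x_0)\mapsto(q,\ t+r\sin\theta,\ x_0+r\cos\theta).$$
This map is triangular, and $t\mapsto t+r\sin\theta$ takes $[-w,0]$ onto $[-w,r]$ with derivative at least $1$. That proves (i).

Property (ii) is obvious when $\partial D$ is compact. In general, $\mu=1$ off the collar. On the collar, in an orthonormal basis containing the principal directions, $d\nu$ is the sum of two matrices. One is diagonal, with entries $\kappa_i\sin\theta/(1+t\kappa_i)$ and two zeros. The other has rank at most one and norm $|d\theta|\le3\pi/w$. Minors are affine in a rank-one perturbation, so $\mu\le Cw^{-1}\prod_i(1+|\kappa_i|)$. The collar has width $w$, and therefore
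$$\int_{\rm collar}\mu\,e^{-|z|}\,dz\le C'\int_{\partial D}\prod_i(1+|\kappa_i|)\,e^{-|q|}\,dq\le C''\int_{\mathbb R^k}e^{-|z|}\,dz<\infty .$$
For the second inequality, put $\rho=\min(1,r_c(D)/4)$ and integrate over the outer shell $\rho\le t\le2\rho$, where $1+t\kappa_i\ge\rho(1+|\kappa_i|)/3$. Since $\mu$ does not depend on $x_0$, (ii) follows. $\square$

COROLLARY 3.2. *For this $\nu$, the expansion* (1.1) *holds for $0\le r<r_c(D)$, and*
$$\int_{\hat D}J(x,r)\,d\gamma_{k+1}(x)=\sum_{j\ge0}\mathcal M_j^\gamma(D)\frac{r^j}{j!}$$
*holds coefficient by coefficient in $r$. In particular, $r$ may be replaced by the double form $g$.*

PROOF. Since $|\nu|=1$,
$$J(x,r)\,\varphi_{k+1}(x)=\varphi_{k+1}(x+r\nu)\det(\mathrm{Id}+r\,d\nu).$$
By (i), the integral equals $\gamma_k(T(D,r))$ for $0\le r<r_c(D)$. For complex $|r|\le c$ we have $|J(x,r)|\le C_c\,\mu(x)e^{c|x|}$. By (ii), the integral is thus entire in $r$, and its Taylor coefficients are the integrals of those of $J$. $\square$

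**4. The Gaussian kinematic formula.** We can now combine Sections 2 and 3.

THEOREM 4.1. *Let $M$ be a compact $C^3$ manifold of dimension $n$, with or without boundary. Let $y_1,\dots,y_k$ be i.i.d. centered, unit-variance Gaussian fields on $M$, with $C^2$ paths, that induce a $C^2$ Riemannian metric. Let $D\subset\mathbb R^k$ be a closed $C^2$ domain, possibly unbounded, with $r_c(D)>0$. Then $\chi(M\cap y^{-1}D)$ is integrable and*
$$\mathbb E[\chi(M\cap y^{-1}D)]=\sum_{j=0}^n(2\pi)^{-j/2}\mathcal L_j(M)\,\mathcal M_j^\gamma(D).$$

REMARK. This contains Theorem 4.1 of [15], in which compactness of $M$ is implicit. Three hypotheses made there are not needed: the $o(h^n)$ bound on the oscillation of the fields and their derivatives, the continuity condition (i) on $D$, and the bound (ii) on its second fundamental form.

REMARK. A compact $C^2$ hypersurface has a two-sided tubular neighborhood of constant width. The theorem therefore applies to every compact $C^2$ domain and to the closure of its complement. Replacing a domain by its interior only removes boundary points from the manifold $A$, which does not change its homotopy type.

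PROOF OF THEOREM 4.1. Take $\nu$ from Lemma 3.1. By (2.2)–(2.4), given $\hat y=x$, the quantity $|\Delta_L|$ is at most $\mu(x)$ times a fixed polynomial in $|x|$, $|d\hat y|$ and the $|W_a|$. Conditioning on $\alpha_L=0$ replaces $d\hat y$ by an orthogonal projection of itself and does not affect the $W_a$. Hence, uniformly in $p$,
$$\mathbb E\big[|\Delta_L|\ \big|\ \hat y=x,\ \alpha_L=0\big]\le C\mu(x)e^{|x|}.$$
By Lemmas 2.3 and 3.1(ii), the number of zeros of $\alpha_L$ has finite mean. So $\chi(A)$ is integrable, and Lemma 2.3 can be applied to the positive and negative parts of each sum in (2.6).

The sign in (2.6) removes the absolute value from $\Delta_L$. Also, given $\hat y=x$ and $\alpha_{\partial M}=0$, the variable $\alpha(N)$ is standard normal. By (2.4) and Lemma 2.2, which holds for every value of $\alpha$, the two integrands are
$$\mathbb E[\Delta_{M^\circ}\mid\hat y=x,\ \alpha=0]=[e^{-R}J(x,g)]_M,$$
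$$\mathbb E[\mathbb 1_{\{\alpha(N)>0\}}\Delta_{\partial M}\mid\hat y=x,\ \alpha_{\partial M}=0]=\big[e^{-R}J(x,g)\;\mathbb E(\mathbb 1_{\{Z>0\}}e^{ZS})\big]_{\partial M}.$$
Integrating, and then using Corollary 3.2 and (2.1),
$$\mathbb E[\chi(A)]=\mathcal K\Big(\int_{\hat D}J(x,g)\,d\gamma_{k+1}(x)\Big)=\sum_{j=0}^n\mathcal M_j^\gamma(D)\,\mathcal K\Big(\frac{g^j}{j!}\Big)=\sum_{j=0}^n(2\pi)^{-j/2}\mathcal L_j(M)\,\mathcal M_j^\gamma(D).\qquad\square$$

**5. An example.** Let $k=1$ and $D=[u,+\infty)$. Then $\nu=(\cos\theta,-\sin\theta)$, where $\theta(x_1)$ decreases from $\pi/2$ at $x_1=u$ to $0$, and
$$\alpha=\cos\theta(y_1)\,dy_0-\sin\theta(y_1)\,dy_1.$$
With $\Phi$ the standard normal distribution function, Corollary 3.2 reduces to the substitution
$$\int_u^\infty\varphi_1(x_1-r\sin\theta)\,\big(1-r(\sin\theta)'\big)\,dx_1=1-\Phi(u-r).$$
Thus $\mathcal M_0^\gamma(D)=1-\Phi(u)$, $\mathcal M_1^\gamma(D)=\varphi_1(u)$ and $\mathcal M_2^\gamma(D)=u\varphi_1(u)$.

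To check signs and constants, let $M$ be the unit sphere in $\mathbb R^3$ and $y_1(p)=\langle v,p\rangle$, with $v$ standard Gaussian. Here $R=-g^2/2$, so (2.1) gives $\mathcal L_0=2$, $\mathcal L_1=0$ and $\mathcal L_2=4\pi$. Theorem 4.1 yields
$$\mathbb E[\chi(A)]=2(1-\Phi(u))+2u\varphi_1(u).$$
For $u>0$, the set $A$ is a cap if $|v|\ge u$ and is empty otherwise, and the right side is indeed $\mathbb P[|v|\ge u]$.
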